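\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[equation]{}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\operatorname{\widehat{Ext}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\uGProj}{\operatorname{\underline{GProj}}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Prj}{\operatorname{Proj}}
\newcommand{\KProj}[1]{\mathbf{K}(\Prj #1)}
\newcommand{\Spec}{\operatorname{Spec}}
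\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fibre}[1]{{#1}_{k(\fp)}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\gam}{\varGamma}
\newcommand{\lra}{\longrightarrow}

\title{Fibrewise stratification by noetherian induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson, Iyengar, Krause, and Pevtsova proved that, for a finite cocommutative Hopf algebra over a regular ring, membership in a localising tensor ideal of the stable category of Gorenstein projective modules can be tested over the residue fields. We give a short proof of this theorem, with no restriction on the Krull dimension. It consists of one Bousfield localisation and the choice of a module with maximal annihilator. Their stratification theorems for Hopf algebras and for finite groups are deduced from it.
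\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a finite group scheme over a field, the localising tensor ideals of the stable module category correspond to subsets of the projective spectrum of the cohomology ring~\cite{BIKP18}. In \cite{BIKP}, Benson, Iyengar, Krause, and Pevtsova carried this classification over to regular rings of coefficients, by showing that such ideals are determined by their fibres. The purpose of this note is to give a simpler proof of their result.

Let $R$ be a regular ring, possibly of infinite Krull dimension. Let $A$ be a finite cocommutative Hopf $R$-algebra; here \emph{finite} means finitely generated and projective over $R$. An $A$-module is \emph{Gorenstein projective} if it is the cokernel of a differential in an acyclic complex of projective modules. The stable category $\uGProj A$ of these modules is tensor-triangulated under $\otimes_R$, and $\Loc^\otimes(N)$ denotes the localising tensor ideal generated by an object $N$. For a prime $\fp$ of $R$ with residue field $k(\fp)$, set $\fibre M=M\otimes_Rk(\fp)$. The main theorem of \cite{BIKP} is the following.

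\begin{theorem}
\label{th:fibrewise}
For Gorenstein projective $A$-modules $M$ and $N$ these are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $M$ lies in the ideal $\Loc^\otimes(N)$ of $\uGProj A$;
\item $\fibre M$ lies in the ideal $\Loc^\otimes(\fibre N)$ of $\uGProj\fibre A$, for all $\fp\in\Spec R$.
\end{enumerate}
\end{theorem}

The earlier proofs rebuild $M$ from its fibres. The original one works in the homotopy category of projective modules. It computes right adjoints to localisation and to base change, and then applies local cohomology, the local-to-global theorem, and a projection formula. This method was extended to noetherian rings in \cite{BBIKP}. The shortest proof known to us, also valid for noetherian rings, is due to G\'omez~\cite{Gomez}; see \cite{BHSZ} for related results on descent. It combines Neeman's theorem~\cite{Neeman92} that the residue fields generate the derived category of $R$ with the right adjoints to base change, their projection formula~\cite{BDS}, and a comparison of these adjoints with the ones for $R$.

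The proof below uses none of these tools, and it looks at only one fibre. If $M$ is not in $\Loc^\otimes(N)$, Bousfield localisation replaces it by a non-zero object $Z$ orthogonal to that ideal. Among the finitely generated $A$-modules $W$ such that $W\otimes_RZ$ is not stably trivial, take one whose annihilator $\fp$ in $R$ is maximal. Then $\fp$ is prime, and $\fibre Z$ is non-zero and orthogonal to $\Loc^\otimes(\fibre N)$. This contradicts (2). The complete argument is in Section~\ref{se:criterion}. Besides Bousfield localisation, it needs only the compact generation of $\uGProj A$ and formal properties of Tate cohomology, which are recalled in Section~\ref{se:tate}.

The other two theorems in the introduction of \cite{BIKP} concern the graded ring $S=\Ext^*_A(R,R)$ and the base change maps
\[
\kappa_\fp\colon S\otimes_Rk(\fp)\lra S(\fp)=\Ext^*_{\fibre A}(k(\fp),k(\fp))\,.
\]

\begin{theorem}
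\label{th:stratification}
Assume that $S$ is a finitely generated $R$-algebra and that each $\kappa_\fp$ induces an injective map on homogeneous spectra. Then $S$ stratifies the tensor-triangulated category $\uGProj A$, with support $\Prj S$.
\end{theorem}

\begin{theorem}
\label{th:groups}
For every finite group $G$, the ring $H^*(G,R)$ stratifies the tensor-triangulated category $\uGProj RG$, with support $\Prj H^*(G,R)$.
\end{theorem}

These are proved in Sections~\ref{se:stratification} and \ref{se:groups}. As in \cite{BIKP}, they rest on Theorem~\ref{th:fibrewise} and the classification over fields. The maps on spectra are assumed there to be bijective. Since injectivity suffices, the case of finite groups comes down to a Bockstein argument over $\bbZ$ due to Benson and Habegger~\cite{BH}. Results closely related to Theorem~\ref{th:groups} were obtained by Lau~\cite{Lau} and Barthel~\cite{Barthel}. The hypotheses of Theorem~\ref{th:stratification} are now known always to hold \cite{vdK,BBIKP}, but we do not use this. Section~\ref{se:homotopy}, which is not needed for the three theorems, adapts the argument to homotopy categories.

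Both devices in the main proof are old. Turning a question of membership into one of orthogonality goes back, in this subject, to Neeman~\cite{Neeman92}; see also \cite[Lemma~4.1]{BIK11}. That an ideal maximal for a suitable property is prime is a classical principle, familiar from the proof that residue fields detect acyclicity over a noetherian ring. What seems to be new is the observation, Proposition~\ref{pr:prime}, that at a prime chosen in this way orthogonality passes to the fibre.

\section{Gorenstein projective modules and Tate cohomology}
\label{se:tate}

Throughout, $R$ is \emph{regular}: it is commutative and noetherian, and each finitely generated $R$-module has finite projective dimension. Until Section~\ref{se:homotopy}, $A$ is a finite cocommutative Hopf $R$-algebra. We write $\otimes$ for $\otimes_R$ with the diagonal action, and $L^\vee$ for $\Hom_R(L,R)$. Everything in this section is known, and it applies also to each fibre $\fibre A$ over the field $k(\fp)$.

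\subsection*{Two general results}
We quote the following facts.

\begin{chunk}
\label{ch:bousfield}
Let $\mathcal X$ be a set of objects in a triangulated category that is compactly generated, or just well generated. Then each object $M$ fits into an exact triangle $M'\to M\to Z\to$ with $M'\in\Loc(\mathcal X)$ and $\Hom^*(X,Z)=0$ for all $X\in\mathcal X$. This is Bousfield localisation; see \cite[Theorems~7.2.1 and 5.1.1, Proposition~4.9.1]{Krause10}.
\end{chunk}

\begin{chunk}
\label{ch:pure}
A complex $F$ of flat modules over a ring $B$ is \emph{pure acyclic} if $E\otimes_BF$ is acyclic for every finitely presented right $B$-module $E$. Any chain map from a complex of projective modules to such an $F$ is null-homotopic \cite[Theorem~8.6]{Neeman08}. In particular, a pure acyclic complex of projective modules is contractible.
\end{chunk}

\subsection*{Lattices}
A \emph{lattice} is a finitely generated $A$-module that is projective over $R$.

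\begin{chunk}
\label{ch:resolution}
Every finitely generated $A$-module, left or right, has a finite resolution by lattices. Indeed, its high syzygies are projective over $R$, by regularity.
\end{chunk}

The tensor product of a projective $A$-module with an $R$-projective one is projective, and $A^\vee$ is projective by \cite{Pareigis}. Consequently the $R$-projective $A$-modules form a Frobenius category whose projective-injective objects are the projective $A$-modules; see \cite[Section~2]{BBIKP}. Its stable category is tensor-triangulated with unit $R$.

Splice a resolution of $R$ by finitely generated projective $A$-modules with its dual. The result is a complex $T$ of finitely generated projective $A$-modules, contractible over $R$, with $\Coker(T^{-1}\to T^0)=R$. For any $R$-projective $A$-module $M$ the complex $T\otimes M$ is a complete resolution of $M$.

\subsection*{Tate cohomology}
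For $M$ as above and an \emph{arbitrary} $A$-module $V$ set
\[
\tExt^n_A(M,V)=H^n\Hom_A(T\otimes M,V)\,.
\]
When $V$ is projective over $R$, this is the group $\uHom_A(M,\Sigma^nV)$ of stable morphisms. The properties below can be read off from the definition.
\begin{enumerate}[\quad\rm(T1)]
\item A short exact sequence in $V$ gives a long exact sequence. For fixed $V$, the $M$ with $\tExt^*_A(M,V)=0$ form a localising subcategory of the stable category.
\item If $L$ is a lattice, $\tExt^*_A(L,-)$ preserves direct sums and filtered colimits.
\item If $L$ is a lattice, $\tExt^*_A(L^\vee\otimes M,V)\cong\tExt^*_A(M,L\otimes V)$.
\item If $k=k(\fp)$ and $V$ is an $A_k$-module, $\tExt^*_A(M,V)\cong\tExt^*_{A_k}(M_k,V)$.
\end{enumerate}

For the next result compare \cite{II,IK}. We include a proof, as it is short.

\begin{lemma}
\label{le:generation}
The Gorenstein projective $A$-modules are the $R$-projective ones, and the lattices are compact generators of $\uGProj A$.
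\end{lemma}

\begin{proof}
An $R$-projective module is Gorenstein projective, for it has a complete resolution. Conversely, let $X$ be an acyclic complex of projective $A$-modules. Induction on projective dimension shows that $E\otimes X$ is acyclic for each finitely generated $R$-module $E$. By \ref{ch:pure}, $X$ is contractible over $R$, so the cokernels of its differentials are $R$-projective.

Lattices are compact by (T2). Suppose that $Z$ is Gorenstein projective and $\tExt^*_A(L,Z)=0$ for all lattices $L$, and set $X=T\otimes Z$. The complex
\[
\Hom_A(L,A)\otimes_AX\cong\Hom_A(L,X)
\]
computes the groups $\uHom_A(L,\Sigma^nZ)$, so it is acyclic. Dualising complete resolutions shows that $\Hom_A(-,A)$ is a duality between left and right lattices. Thus $E\otimes_AX$ is acyclic for every right lattice $E$, and hence for every finitely generated right module by \ref{ch:resolution}. By \ref{ch:pure}, $X$ is contractible, so $Z$ is projective.
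\end{proof}

The lemma implies that a localising subcategory closed under tensoring with lattices is a tensor ideal. Therefore
\begin{equation}
\label{eq:ideal}
\Loc^\otimes(N)=\Loc(L\otimes N\mid L\text{ a lattice})\,.
\end{equation}

\section{The fibrewise criterion}
\label{se:criterion}

In this section we prove Theorem~\ref{th:fibrewise}. Call an $A$-module $V$ \emph{negligible} if $\tExt^*_A(L,V)=0$ for all lattices $L$. Extensions and filtered colimits of negligible modules are negligible, by (T1) and (T2). When $V$ is negligible, $\tExt^*_A(N,V)=0$ for every Gorenstein projective $N$, by (T1) and Lemma~\ref{le:generation}.

\begin{proposition}
\label{pr:prime}
Let $Z$ be a non-zero object of $\uGProj A$. There is a prime $\fp$ of $R$, with residue field $k$, such that $Z_k$ is non-zero in $\uGProj A_k$ and
\[
\tExt^*_A(N,U\otimes Z)\cong\tExt^*_{A_k}(N_k,U_\fp\otimes_kZ_k)
\]
for every Gorenstein projective $N$ and every $A$-module $U$ with $\fp U=0$.
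\end{proposition}

\begin{proof}
The functor $-\otimes Z$ is exact, since $Z$ is projective over $R$. Consider the finitely generated $A$-modules $W$ for which $W\otimes Z$ is not negligible; $R$ is one of them. Choose such a $W$ with $\fp=\ann_RW$ maximal. Then
\begin{equation}
\label{eq:maximal}
U\otimes Z\text{ is negligible if $U$ is finitely generated and }\ann_RU\supsetneq\fp\,.
\end{equation}

The ideal $\fp$ is prime. It is proper because $W\ne0$. If $rs\in\fp$ with $r,s\notin\fp$, then \eqref{eq:maximal} applies to both $rW$ and $W/rW$, which makes $W\otimes Z$ negligible.

Now let $\fp U=0$. The kernel and the cokernel of $U\to U_\fp$ are annihilated by $\fp$, and each of their elements is annihilated by an element outside $\fp$. So \eqref{eq:maximal} applies to all their finitely generated submodules. Passing to the union, the kernel and the cokernel of
\[
U\otimes Z\lra U_\fp\otimes Z=U_\fp\otimes_kZ_k
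\]
are negligible. Hence $\tExt^*_A(N,-)$ takes this map to an isomorphism, and (T4) gives the stated formula.

For $U=W$ and a suitable lattice $N$ the left hand side of the formula is non-zero. Thus $W_\fp\otimes_kZ_k$ is not projective over $A_k$, and neither is $Z_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fibrewise}]
(1)$\Rightarrow$(2) Base change is an exact functor between the stable categories that preserves coproducts and tensor products.

(2)$\Rightarrow$(1) By \eqref{eq:ideal} and \ref{ch:bousfield} there is an exact triangle
\[
M'\lra M\lra Z\lra
\]
with $M'\in\Loc^\otimes(N)$ and $\tExt^*_A(L\otimes N,Z)=0$ for all lattices $L$. We have to show that $Z=0$. By (T3), the equality
\[
\tExt^*_A(N,U\otimes Z)=0
\]
holds when $U$ is a lattice. By \ref{ch:resolution} and (T1) it holds for all finitely generated $U$.

Suppose $Z\ne0$, and let $\fp$ and $k$ be as in Proposition~\ref{pr:prime}. Any finite dimensional $A_k$-module $V$ equals $U_\fp$, where $U\subseteq V$ is the $A$-submodule generated by a $k$-basis. Therefore
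\[
\tExt^*_{A_k}(\Hom_k(V,k)\otimes_kN_k,Z_k)\cong\tExt^*_{A_k}(N_k,V\otimes_kZ_k)\cong\tExt^*_A(N,U\otimes Z)=0\,.
\]
By \eqref{eq:ideal} for $A_k$, no object of $\Loc^\otimes(N_k)$ has a non-zero stable morphism to $Z_k$. But this ideal contains $M_k$, by hypothesis, and $M'_k$, by the first implication. So it contains $Z_k$. Thus $Z_k=0$, contrary to the choice of $\fp$.
\end{proof}

\begin{remark}
The induction runs over $A$-modules, and not just over $R$-modules, because the fibres of lattices need not generate $\uGProj A_k$. For example, take $R=\bbF_p[\![t]\!]$ and $A=R[x,z]/(z^p-z,\,x^p-tz)$, with $x$ and $z$ primitive. The direct factor of $A$ where $z=1$ is $\bbF_p[\![x]\!]$, whose stable category is zero. Its closed fibre is $\bbF_p[x]/(x^p)$, whose stable category is not.
\end{remark}

\section{Stratification}
\label{se:stratification}

In this section $S=\Ext^*_A(R,R)$ is finitely generated over $R$, and $\cT=\uGProj A$. We write $\Spec S$ for the set of homogeneous primes of $S$, and $\Prj S$ for those not containing $S^{\geqslant1}$. Let $\varphi_\fp\colon S\to S(\fp)$ be the base change map. The homogeneous primes of $S\otimes k(\fp)$ are the ones of $S$ lying over $\fp$, and in these terms $\kappa_\fp$ induces the map $\fr\mapsto\varphi_\fp^{-1}(\fr)$ on spectra.

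\subsection*{Local and torsion objects}
We recall some notions from \cite{BIK08,BIK11}. A homogeneous element $s\in S$ is a morphism $R\to\Sigma^{|s|}R$ in $\cT$. Tensoring it with an object $X$ gives $s_X\colon X\to\Sigma^{|s|}X$; let $X[s^{-1}]$ be the homotopy colimit of its iterates.

For $\fq\in\Spec S$, the localising tensor ideal $\gam_\fq\cT$ consists of the objects $X$ such that $\tExt^*_A(L,X)$ is $\fq$-local and $\fq$-torsion for all lattices $L$. As lattices are compact generators, this means that for homogeneous $s$
\begin{equation}
\label{eq:local-torsion}
s_X\text{ is invertible if }s\notin\fq\,,\qquad\text{and}\qquad X[s^{-1}]=0\text{ if }s\in\fq\,.
\end{equation}
The \emph{support} of $\cT$ is the set of $\fq$ with $\gam_\fq\cT\ne0$. One says that $S$ \emph{stratifies} $\cT$ if each non-zero $\gam_\fq\cT$ is minimal as a localising tensor ideal.

\subsection*{The case of a field}
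Fix $\fp$ and set $k=k(\fp)$. The $k$-algebra $S(\fp)$ is finitely generated~\cite{FS}. For each $\fr\in\Prj S(\fp)$ there is an object $\gam_\fr k$ in $\gam_\fr\uGProj A_k$, and the support of an $A_k$-module $V$ is
\[
\supp V=\{\fr\in\Prj S(\fp)\mid\gam_\fr k\otimes_kV\ne0\text{ in }\uGProj A_k\}\,.
\]
The classification over a field \cite[Theorem~10.1]{BIKP18} states that
\begin{equation}
\label{eq:field}
V\in\Loc^\otimes(V')\iff\supp V\subseteq\supp V'\,.
\end{equation}
In characteristic zero this is trivial, since $A_k$ is then semisimple.

\begin{lemma}
\label{le:support}
If $X\in\gam_\fq\cT$ and $\fr\in\supp\fibre X$, then $\varphi_\fp^{-1}(\fr)=\fq$.
\end{lemma}

\begin{proof}
Set $k=k(\fp)$ and $Y=\gam_\fr k\otimes_kX_k$. The functor $\gam_\fr k\otimes_k(-)_k$ is exact, preserves coproducts, and takes $s_X$ to $\varphi_\fp(s)_Y$. So $\varphi_\fp(s)_Y$ is invertible if $s\notin\fq$, and $Y[\varphi_\fp(s)^{-1}]=0$ if $s\in\fq$. These two properties exclude each other, as $Y\ne0$. Since $Y$ satisfies \eqref{eq:local-torsion} for $\fr$, it follows that $s\in\fq$ if and only if $\varphi_\fp(s)\in\fr$.
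\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stratification}]
For $X$ in $\cT$ consider the set
\[
\sigma(X)=\bigsqcup_\fp\supp\fibre X\subseteq\bigsqcup_\fp\Prj S(\fp)\,.
\]
By Theorem~\ref{th:fibrewise} and \eqref{eq:field}, $X\in\Loc^\otimes(Y)$ if and only if $\sigma(X)\subseteq\sigma(Y)$. In particular, $\sigma(X)$ is empty only when $X=0$. By hypothesis, at most one point of $\bigsqcup_\fp\Spec S(\fp)$ lies over a given $\fq\in\Spec S$. For every non-zero $X$ in $\gam_\fq\cT$, Lemma~\ref{le:support} shows that $\sigma(X)$ consists of that point. So any two such objects generate the same ideal, and $S$ stratifies $\cT$.

It remains to find the support. A prime $\fq\notin\Prj S$ has the form $\fp+S^{\geqslant1}$. The point over it is $S(\fp)^{\geqslant1}$, which belongs to no $\sigma(X)$. Hence $\gam_\fq\cT=0$.

For $\fq\in\Prj S$ we use a Koszul object, as in \cite[Section~5]{BIK08}. Set $H(X)=\tExt^*_A(R,X)_\fq$. The map $S\to\tExt^*_A(R,R)$ is bijective in positive degrees, and some homogeneous element of positive degree lies outside $\fq$. Hence $H(R)\cong S_\fq$. Let $X'$ be the cone of $s_X$, for a homogeneous $s\in\fq$. The long exact sequence shows that $s^2$ annihilates each $\tExt^*_A(L,X')$. Together with Nakayama's lemma, it also shows that if $H(X)$ is non-zero and finitely generated over $S_\fq$, then so is $H(X')$. Starting from $R$, form successive cones on a finite set of homogeneous generators of $\fq$. This yields an object $K$ with $H(K)\ne0$ such that each $\tExt^*_A(L,K)$ is $\fq$-torsion. By \cite[Theorem~4.7]{BIK08} there is an object $K_\fq$ with $\tExt^*_A(L,K_\fq)\cong\tExt^*_A(L,K)_\fq$ for all lattices $L$. It is a non-zero object of $\gam_\fq\cT$.
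\end{proof}

\section{Finite groups}
\label{se:groups}

Let $G$ be a finite group. To deduce Theorem~\ref{th:groups} we need one fact about integral cohomology. It is due to Benson and Habegger~\cite{BH}, and the proof is the usual one.

\begin{lemma}
\label{le:bockstein}
Let $p$ be a prime and $p^n$ the largest power of $p$ dividing $|G|$. If $b\in H^*(G,\bbF_p)$ has positive even degree, then $b^{p^n}$ lifts to $H^*(G,\bbZ)$.
\end{lemma}

\begin{proof}
The connecting map $\beta$ of $0\to\bbZ/p\to\bbZ/p^{j+1}\to\bbZ/p^j\to0$ is a derivation. So $\beta(c^p)=pc^{p-1}\beta(c)=0$ for each $c\in H^*(G,\bbZ/p^j)$ of even degree, and $c^p$ lifts to $H^*(G,\bbZ/p^{j+1})$. By induction $b^{p^n}$ lifts to a class $c\in H^*(G,\bbZ/p^{n+1})$.

Let $\delta_j$ be the connecting map of $0\to\bbZ\to\bbZ\to\bbZ/p^j\to0$. Naturality gives $\delta_1(b^{p^n})=p^n\delta_{n+1}(c)$. The class $\delta_{n+1}(c)$ is annihilated by $p^{n+1}$ and by $|G|$, and therefore by $p^n$. Hence $\delta_1(b^{p^n})=0$.
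\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
The $R$-algebra $H^*(G,R)$ is finitely generated by Evens' theorem~\cite{Evens}. By Theorem~\ref{th:stratification} it suffices to show that, for $k=k(\fp)$, each homogeneous $a\in H^*(G,k)$ has a power in the image of $\kappa_\fp$. Indeed, a homogeneous prime of $H^*(G,k)$ is then determined by its preimage.

The claim is clear in degree zero, and this settles the case of characteristic zero. Suppose that $k$ has characteristic $p$ and $a$ has positive degree. Since $H^*(G,k)=k\otimes_{\bbF_p}H^*(G,\bbF_p)$, we can write $a^2=\sum_i\lambda_ib_i$ with $\lambda_i\in k$ and classes $b_i\in H^*(G,\bbF_p)$ of positive even degree. Then
\[
a^{2p^n}=\sum_i\lambda_i^{p^n}b_i^{p^n}\,.
\]
By Lemma~\ref{le:bockstein} each $b_i^{p^n}$ comes from $H^*(G,\bbZ)$, and hence from $H^*(G,R)$.
\end{proof}

\section{The homotopy category of projectives}
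\label{se:homotopy}

The criterion is also proved in \cite{BIKP} for the homotopy category $\KProj A$ of projective modules, with a version for finite algebras that are not Hopf. The argument of Section~\ref{se:criterion} gives these statements too, and the latter no longer needs finiteness. For Hopf algebras $\KProj A$ is tensor-triangulated under $\otimes$; see \cite{BBIKP}. We write $\mathbf 1$ for its unit, the dual of a projective resolution of $R$.

\begin{theorem}
Let $A$ be an algebra over the regular ring $R$, flat as an $R$-module, and let $X,Y\in\KProj A$.
\begin{enumerate}[\quad\rm(1)]
\item One has $X\in\Loc(Y)$ if and only if $\fibre X\in\Loc(\fibre Y)$ for all $\fp$.
\item If $A$ is a finite cocommutative Hopf algebra, then $X\in\Loc^\otimes(Y)$ if and only if $\fibre X\in\Loc^\otimes(\fibre Y)$ for all $\fp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the `if' parts need proof. Set $\Lambda=R$ in (1) and $\Lambda=A$ in (2). Write $[-,-]$ for the graded group of homotopy classes of maps. For $C,Z$ in $\KProj A$ and a $\Lambda$-module $U$, the group $[C,U\otimes Z]$ takes the place of Tate cohomology. A short exact sequence in $U$ gives a long exact sequence, because the terms of $C$ are projective and those of $Z$ are flat over $R$. Call $U\otimes Z$ negligible if $[C,U\otimes Z]=0$ for all $C$.

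Let $Z\ne0$. Choose a finitely generated $\Lambda$-module $W$ and its annihilator $\fp$ as in the proof of Proposition~\ref{pr:prime}. As before, \eqref{eq:maximal} holds and $\fp$ is prime; set $k=k(\fp)$. Let $U$ be finitely generated with $\fp U=0$. Take a finite resolution $Q\to U$ by $\Lambda$-lattices and set $F=Q\otimes Z$, an object of $\KProj A$. The long exact sequences give
\[
[C,F]\cong[C,U\otimes Z]\qquad\text{and}\qquad[C,F_\fp]\cong[C,U_\fp\otimes Z]\,.
\]
For $r\notin\fp$, apply \eqref{eq:maximal} to the kernel and cokernel of $r$ on $U$. It shows that $r$ acts bijectively on $[C,F]$ for all $C$, so $r$ is a homotopy equivalence of $F$. Hence $E\otimes_AF\to E\otimes_AF_\fp$ is a quasi-isomorphism for every right $A$-module $E$; that is, the cone of $F\to F_\fp$ is pure acyclic. Now \ref{ch:pure} yields $[C,F]\cong[C,F_\fp]$, and so
\begin{equation}
\label{eq:complexes}
[C,U\otimes Z]\cong[C_k,U_\fp\otimes_kZ_k]\,.
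\end{equation}
Taking $U=W$ shows that $Z_k\ne0$.

Let $\mathcal L$ be the localising subcategory generated by the complexes $L\otimes Y$, for $\Lambda$-lattices $L$. In (1) it is $\Loc(Y)$. In (2) it lies in $\Loc^\otimes(Y)$, since $L\otimes Y\cong(L\otimes\mathbf 1)\otimes Y$. Over a residue field $k$ the corresponding subcategory equals $\Loc^\otimes(Y_k)$, since the injective resolutions $V\otimes_k\mathbf 1$ of finite dimensional modules generate $\KProj{A_k}$ by \cite[Proposition~2.3]{Krause05}. The category $\KProj A$ is well generated \cite[Theorem~1.1]{Neeman08}, so \ref{ch:bousfield} applies to $\mathcal L$. The proof of Theorem~\ref{th:fibrewise}, with $\Lambda$-modules $U$, $\Lambda_k$-modules $V$, and \eqref{eq:complexes} in place of Proposition~\ref{pr:prime}, now shows that $X\in\mathcal L$.
\end{proof}

\end{document}
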